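\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Del}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title[Universal index theorem for real weights]
{Universal Index Theorem on $T_0(1)$ for Differentials of Real Weight}
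\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Jordan curve and a real number $s>0$, the Bers kernel $(z-w)^{-2s}$ defines an operator $K_s$ between the spaces of holomorphic $s$-differentials on the two sides of the curve. Let $N_s=K_sK_s^*$. Teo proved that $\det N_n=(\det N_1)^{6n^2-6n+1}$ for integers $n\geq1$ and $C^\infty$ curves. We prove that for every real $s>0$ and every Weil--Petersson quasicircle, $N_s-\Id$ is of trace class and $\det N_s=\exp(-(6s^2-6s+1)S/12\pi)$, where $S$ is the universal Liouville action. For $s\geq1$, we show that $N_s-\Id$ is of trace class for no other Jordan curve. We also prove Teo's conjecture that $\Vert K_n\Vert\leq1$, for all Jordan curves, and show that this bound fails for real weights slightly larger than $1$.
\end{abstract}
\maketitle

\section{Introduction}

The universal index theorem of Teo \cite{Teo} concerns smooth curves and differentials of integer weight. In this paper we remove both restrictions. The theorem is extended to the whole Weil--Petersson class $T_0(1)$, and to every weight for which the holomorphic differentials form a Hilbert space.

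Let $\Gamma\subset\C$ be a Jordan curve with interior $\Omega\ni0$ and exterior $\Omega^*$. Let $f:\Del\to\Omega$ and $g:\Del^*\to\Omega^*$ be conformal maps of the unit disc and its exterior, with $f(0)=0$ and $g(\infty)=\infty$, and put $h(w)=1/g(1/w)$. The universal Liouville action is
\begin{align}\label{eqS}
S(\Gamma)=\iint\limits_{\Del}\left|\frac{f''}{f'}\right|^2d^2z+\iint\limits_{\Del^*}\left|\frac{g''}{g'}\right|^2d^2z+4\pi\log\left|\frac{f'(0)}{g'(\infty)}\right|.
\end{align}
It is finite exactly for the Weil--Petersson curves \cite{TT}, and $S/\pi$ is the Loewner energy \cite{Wang}. These curves need not be $C^1$.

For $s>0$, let $H_s$ be the Hilbert space of holomorphic functions on $\Del$ with reproducing kernel $(1-z\bar w)^{-2s}$. In the coordinates given by $f$ and $h$, the Bers integral operator \cite{Bers} of weight $s$ is the operator $K_s$ on $H_s$ with kernel
\begin{align}\label{eqK}
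K_s(z,w)=\left(\frac{f'(z)h'(w)}{(1-f(z)h(w))^2}\right)^s,\hspace{1cm}z,w\in\Del.
\end{align}
We call $N_s=K_sK_s^*$ the period matrix of $s$-differentials, and we write
$$c_s=6s^2-6s+1.$$
The identity under study is
\begin{align}\label{eqmain}
\det N_s=\exp\left(-\frac{c_s}{12\pi}S\right)=(\det N_1)^{c_s}.
\end{align}

For $s=1$, Takhtajan and Teo \cite{TT} proved \eqref{eqmain} for all Weil--Petersson curves. After work with McIntyre on quasi-Fuchsian groups \cite{MT}, Teo \cite{Teo} proved it for all integers $s\geq1$ when $\Gamma$ is $C^\infty$, and interpreted it as a universal Mumford isomorphism. Her trace class estimates use more derivatives of the curve as the weight grows. The only other weight that we know to have been treated is $s=1/2$. There the determinant is the limit in Johansson's theorem on the Coulomb gas on a Weil--Petersson curve \cite{J}, and Martino and Wang \cite{MW} recently obtained the same value $\exp(S/24\pi)$ as a Fredholm determinant of the fermionic Grunsky operator. Other determinant formulas for $S$ are given in \cite{FVW}. For real weights, the number $c_s$ was found at the level of Lie algebras by Juriev \cite{Ju}. He showed that the Witt algebra acts on $H_s$ up to trace class errors, with central charge $-2c_s$.

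Our main result, Theorem \ref{main}, is that \emph{$N_s-\Id$ is of trace class and \eqref{eqmain} holds for every real $s>0$ and every Weil--Petersson curve}. For $s\geq1$, which covers all the weights in \cite{Teo}, the class of curves is optimal: for an arbitrary Jordan curve,
$$N_s-\Id\ \text{is of trace class}\quad\Longleftrightarrow\quad\Gamma\ \text{is a Weil--Petersson curve}.$$
We do not prove the implication from left to right when $0<s<1$. As an application we find the asymptotics of a family of Coulomb gas partition functions, indexed by $s>1/2$. The case $s=1$ is a theorem of Johansson and Viklund \cite{JV}.

As in \cite{TT,Teo}, the proof is variational. We do not use the matrices attached to $(1-n)$-differentials in \cite{Teo}, which depend on differentiating $2n-1$ times. Instead we vary the curve by a Beltrami differential $\nu$ with compact support. Up to a skew-symmetric term, $K_s$ then changes by an explicit operator $\Theta_f(\nu)$. It is an integral of triangular operators, whose traces are telescoping series, and this produces $c_s$. The main analytic step is the estimate
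$$\Vert\Theta_f(\nu)\Vert_{\tr}\leq C\,\Vert\nu\Vert_\lambda\,\bigl\Vert(1-|z|^2)^2\Sch(f)\bigr\Vert_\lambda .$$
Here $\Sch(f)$ is the Schwarzian derivative, $\Vert\cdot\Vert_\tr$ is the trace norm, and $\Vert\cdot\Vert_\lambda$ is the $L^2$ norm for hyperbolic area. Only Weil--Petersson norms occur, so we can pass from analytic curves to all of $T_0(1)$.

In the Appendix we prove the conjecture of \cite{Teo} that $\Vert K_n\Vert\leq1$ for all integers $n\geq1$. We also show that $\sup_\Gamma\Vert K_s\Vert\to\infty$ as $s$ decreases to $1$, so that the conjecture does not extend to all real $s\geq1$.

\section{The Weil--Petersson class $T_0(1)$}

In this section we collect what is needed about Weil--Petersson curves. Let
$$d\lambda(z)=\frac{d^2z}{\pi(1-|z|^2)^2},\hspace{1cm}q_f(z)=(1-|z|^2)^2|\Sch(f)(z)|,$$
and let $\Vert\cdot\Vert_\lambda$ be the norm of $L^2(\lambda)$. The space $T_0(1)$ is the component of the identity in the universal Teichm\"uller space, for the Hilbert manifold structure of \cite{TT}. A \emph{Weil--Petersson curve} is a quasicircle whose welding $g^{-1}\circ f$ represents a point of $T_0(1)$. We use the following known facts.

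\begin{itemize}
\item[\textbf{T1}] $T_0(1)$ is a connected topological group. The Beltrami coefficients $\mu=(1-|z|^2)^2\ov{\phi}$, with $\phi$ holomorphic and $\Vert\mu\Vert_\lambda$ small, represent a neighbourhood of the identity \cite{TT}.
\item[\textbf{T2}] A Jordan curve is Weil--Petersson if and only if $q_f\in L^2(\lambda)$. For quasicircles this is in \cite{TT}. In general, $q_f\in L^2(\lambda)$ implies $q_f(z)\to0$ as $|z|\to1$, and then $\Gamma$ is a quasicircle by \cite{BP}.
\item[\textbf{T3}] The class of Weil--Petersson curves and the number $S(\Gamma)$ are invariant under M\"obius transformations, including those that exchange the two sides. The right side of \eqref{eqS} is the same for all conformal maps $f:\Del\to\Omega$ \cite{TT,RW,Wang}.
\end{itemize}

Let $\mu$ be a Beltrami coefficient on $\Del$, with $\Vert\mu\Vert_\infty<1$. Let $W^\mu$ and $\Phi_\mu$ be the quasiconformal maps of $\hat\C$ that fix $0,1,\infty$ and have dilatation $\mu$ on $\Del$, where $W^\mu$ is conformal on $\Del^*$ and $\Phi_\mu$ commutes with $z\mapsto1/\bar z$. The curve $\Gamma^\mu=W^\mu(S^1)$ has the conformal maps
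$$f=W^\mu\circ\Phi_\mu^{-1},\hspace{1cm}g=W^\mu.$$
If $\mu$ has compact support in $\Del$, both maps continue conformally across $S^1$. Let $\mu^\sharp(z)$ be the essential supremum of $|\mu|$ on the hyperbolic disc of radius $1$ about $z$, and put $\Vert\mu\Vert_\sharp=\Vert\mu^\sharp\Vert_\lambda$. Then $\Vert\mu\Vert_\lambda\leq\Vert\mu\Vert_\sharp$.

\begin{lemma}\label{sharp}
\begin{itemize}
\item[\textbf{I.}] If $\Phi$ is a quasiconformal self-map of $\Del$ with dilatation bounded by $\kappa<1$, then $\Vert\mu\circ\Phi\Vert_\sharp\leq C(\kappa)\Vert\mu\Vert_\sharp$ for all $\mu\in L^\infty(\Del)$.
\item[\textbf{II.}] Every Weil--Petersson curve is the image under a complex affine map of a curve $\Gamma^\mu$ with $\Vert\mu\Vert_\sharp<\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
Cover $\Del$ by the hyperbolic unit discs $B_j$ centered at a maximal $1$-separated set. Then $\Vert\mu\Vert_\sharp^2$ is comparable to $\sum_j\Vert\mu\Vert^2_{L^\infty(B_j)}$. The maps $\Phi^{\pm1}$ preserve null sets, and they send each $B_j$ to a set of hyperbolic diameter at most $C(\kappa)$. So each $\Phi(B_j)$ meets a bounded number of the $B_i$, and each $B_i$ meets a bounded number of the $\Phi(B_j)$. This proves \textbf{I}.

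By \textbf{I} and the chain rule for dilatations, the quasiconformal self-maps of $\Del$ whose dilatation has finite norm $\Vert\cdot\Vert_\sharp$ form a group. By the mean value inequality, the coefficients in \textbf{T1} have finite norm. A connected topological group is generated by any neighbourhood of the identity. Hence, for a Weil--Petersson curve, $f^{-1}\circ g$ extends to a map $\Phi$ in this group. Let $\mu$ be its dilatation. The map equal to $f\circ\Phi$ on $\Del$ and to $g$ on $\Del^*$ is $W^\mu$ followed by a complex affine map.
\end{proof}

\section{Holomorphic $s$-differentials and their period matrices}

For $s>0$ and $\phi=\sum_{m\geq0}\phi_mz^m$, the norm and the reproducing kernel of $H_s$ are
$$\Vert\phi\Vert_s^2=\sum_{m=0}^\infty\frac{m!}{(2s)_m}|\phi_m|^2,\hspace{1cm}k_{s,w}(z)=(1-z\bar w)^{-2s},$$
where $(a)_m=a(a+1)\cdots(a+m-1)$. The functions $e_m=\sqrt{(2s)_m/m!}\,z^m$ form an orthonormal basis. The following properties are standard.

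\begin{itemize}
\item[\textbf{H1}] The map $k_{s+t,w}\mapsto k_{s,w}\otimes k_{t,w}$ preserves inner products, so it extends to an isometry $\iota:H_{s+t}\to H_s\otimes H_t$. Its adjoint is multiplication. Hence $\Vert\phi\psi\Vert_{s+t}\leq\Vert\phi\Vert_s\Vert\psi\Vert_t$, and $\Vert\phi\Vert_s$ decreases with $s$.
\item[\textbf{H2}] $\Vert\phi\Vert_s^2\asymp\sum(m+1)^{1-2s}|\phi_m|^2$. Hence
$$\Vert\phi\Vert_s\asymp\Vert z\phi\Vert_s\asymp|\phi(0)|+\Vert\phi'\Vert_{s+1}.$$
If $d_m=O(m^{-a})$ and $a+t'-t>0$, the operator $z^m\mapsto d_mz^m$ from $H_t$ to $H_{t'}$ has singular values $O(m^{-(a+t'-t)})$.
\item[\textbf{H3}] If $s>1/2$, then $\Vert\phi\Vert_s^2=(2s-1)\int|\phi|^2(1-|z|^2)^{2s}d\lambda$.
\item[\textbf{H4}] For $\sigma\in\Aut(\Del)$, the operator $U_\sigma\phi=(\phi\circ\sigma)(\sigma')^s$ is unitary on $H_s$.
\end{itemize}

Applying \textbf{H1}--\textbf{H3} to $(p\phi)'=p\phi'+p'\phi$ gives
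\begin{align}\label{mult}
\Vert p\phi\Vert_s\leq C(s)\bigl(\Vert p\Vert_\infty+\Vert p'\Vert_1\bigr)\Vert\phi\Vert_s .
\end{align}
We denote by $\Oc$ the space of functions holomorphic near $\ov\Del$. By \eqref{mult}, they are multipliers of every $H_s$.

\begin{lemma}\label{exp}
If $b(0)=0$ and $\Vert b'\Vert_1\leq M$, then $\Vert e^b\Vert_t\leq C(t,M)$ for every $t>0$.
\end{lemma}
\begin{proof}
Since $\Vert b'\Vert_1^2=\sum m|b_m|^2$, we have $|b(z)|^2\leq-M^2\log(1-|z|^2)$. Therefore $|e^b|^2(1-|z|^2)^{2t}\leq C(t,M)$. By \textbf{H3}, $\Vert b'e^b\Vert_{t+1}\leq C(t,M)$, and we conclude by \textbf{H2}.
\end{proof}

The function $K_1(z,w)$ has no zeros on $\Del\times\Del$, so \eqref{eqK} is defined up to a constant of modulus one. We say that $K_s$ is bounded if there is a bounded operator on $H_s$ with
$$K_sk_{s,\bar w}=K_s(\cdot,w),\hspace{1cm}w\in\Del .$$
In that case $K_s(z,w)=\sum_m(K_se_m)(z)e_m(w)$, and $\Vert K_s^*k_{s,z}\Vert_s=\Vert K_s(z,\cdot)\Vert_s$. For an integer $n$, the matrix of $K_n$ in the basis $\{e_m\}$ is the matrix $\mathfrak{A}[n]$ of \cite{Teo}, and $N_n$ is the period matrix $N_n(\Omega^*)$ there. If $f$ and $g$ are the identity, then $K_s=\Id$.

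The form $d\xi\,d\omega/(\xi-\omega)^2$ is M\"obius invariant. So a M\"obius transformation of $\Gamma$ that preserves the two sides, or a change of $f$ and $g$, multiplies $K_s$ on the left and right by unitary operators as in \textbf{H4}. The transformation $\xi\mapsto1/\xi$ exchanges $f$ and $h$, and replaces $K_s$ by its transpose.

We use two known results in weight one; $K_1$ is the Grunsky operator $B_2$ of \cite{TT}.
\begin{itemize}
\item[\textbf{G1}] For every Jordan curve, $\Vert K_1\Vert\leq1$. This is part of the generalized Grunsky inequality for the pair $(f,g)$; see \cite{TT}.
\item[\textbf{G2}] For a Weil--Petersson curve, $N_1-\Id$ is of trace class and $\det N_1=\exp(-S/12\pi)$ \cite{TT}.
\end{itemize}
We also use Kulikov's contractive embedding of Bergman spaces \cite[Corollary 1.3]{Ku}, in the form
\begin{align}\label{kul}
(2s-1)\int|\psi|^{2s}(1-|z|^2)^{2s}d\lambda\leq\Vert\psi\Vert_1^{2s},\hspace{1cm}\psi\in H_1,\ s\geq1 .
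\end{align}

\begin{proposition}\label{converse}
Let $\Gamma$ be a Jordan curve and $s\geq1$. If $K_s$ is bounded and $N_s-\Id$ is of trace class, then
$$\Vert q_f\Vert_\lambda^2\leq\frac{36}{2s-1}\Tr(\Id-N_s).$$
\end{proposition}
\begin{proof}
Fix $x\in\Del$, let $\sigma(z)=(z+x)/(1+\bar xz)$, and let $\mathrm{m}(\xi)=(1-|x|^2)f'(x)/(\xi-f(x))$. Then $\mathrm{m}\circ f\circ\sigma=z^{-1}+b_0+b_1z+\cdots$ with $|b_1|=q_f(x)/6$. The function $\psi=(1-|x|^2)K_1(x,\cdot)$ is the derivative of $\mathrm{m}(g(1/w))$. So $\pi\Vert\psi\Vert_1^2$ is the area of $\mathrm{m}(\Omega^*)$, and the area theorem gives $\Vert\psi\Vert_1^2\leq1-|b_1|^2$. By \eqref{kul},
$$(1-|x|^2)^{2s}\langle N_sk_{s,x},k_{s,x}\rangle=\Vert\psi^s\Vert_s^2\leq\Vert\psi\Vert_1^{2s}\leq1-\frac{q_f(x)^2}{36}.$$
By \textbf{H3}, every trace class operator $X$ on $H_s$ satisfies
$$\Tr X=(2s-1)\int\langle Xk_{s,x},k_{s,x}\rangle(1-|x|^2)^{2s}d\lambda(x).$$
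Take $X=\Id-N_s$.
\end{proof}

\section{The operators $D[f]$ and $\Theta_f(\nu)$}

From now on $s>0$ is fixed. In this section we introduce the operator that describes the effect on $K_s$ of a variation at one interior point.

For a univalent function $f:\Del\to\C$, not necessarily fixing $0$, let
\begin{align*}
F(z)&=\frac{f'(0)}{f(z)-f(0)}=\frac1z+b_0+b_1z+\cdots,\\
P(z)&=P[f](z)=-z^2F'(z)=1+\frac{\Sch(f)(0)}{6}z^2+\cdots .
\end{align*}
The function $P$ has no zeros. Its powers are normalized to equal $1$ at $0$, and they act by multiplication. Define diagonal operators by
\begin{align*}
Jz^m&=j_mz^m,\hspace{1cm}j_m=s\frac{(2s-2)_m}{(2s)_m},\\
Az^m&=\frac{(2s-1)_m}{(2s)_m}z^m,\hspace{1cm}Bz^m=\frac{s(2s-2)}{m+2s-2}z^m\quad(m\geq2).
\end{align*}
Thus $j_0=s$, $j_1=s-1$ and $j_m=O(m^{-2})$, while the entries of $A$ and $B$ are $O(m^{-1})$. Put
\begin{align}\label{eqD}
D[f]=z^{-2}\Bigl((P^s-1)J+P^sJ(P^{1-s}-1)+P^sB(P-1)AP^{1-s}\Bigr).
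\end{align}
Each of the three terms in the bracket takes values in the functions divisible by $z^2$.

For a vector field $v$, let $L_v\phi=v\phi'+sv'\phi$. We write $L_+$ and $L_-$ for the operators given by $v=z^3$ and $v=z^{-1}$. The operators $L_+$ and $L_+^*$ are among those studied in \cite{Ju}.

\begin{lemma}\label{algebra}
\begin{itemize}
\item[\textbf{I.}] On $\Oc$, we have $L_+^*=L_-+z^{-2}J$.
\item[\textbf{II.}] If $\omega\in\C\setminus f(\Del)$ and $\phi=\bigl(f'/(f-\omega)^2\bigr)^s$, then
$$\bigl(z^{-2}J+D[f]\bigr)\phi=s\,\frac{f'(0)^2(f-\omega)^2}{(f-f(0))^2(\omega-f(0))^2}\,\phi .$$
\item[\textbf{III.}] If $f$ is univalent near $\ov\Del$, then $D[f]$ is of trace class on $H_s$, and
$$\Tr D[f]=\frac{c_s}{6}\Sch(f)(0).$$
It is continuous in trace norm under uniform convergence of $f$ near $\ov\Del$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $(L_-+z^{-2}J)z^m=(m-s+j_m)z^{m-2}$, which vanishes for $m=0,1$. For $m\geq2$,
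$$m-s+j_m=(m-2+3s)\frac{m(m-1)}{(m+2s-1)(m+2s-2)}=(m-2+3s)\frac{\Vert z^m\Vert_s^2}{\Vert z^{m-2}\Vert_s^2}.$$
Since $L_+z^{m-2}=(m-2+3s)z^m$, this proves \textbf{I}.

For \textbf{II}, let $R=z\bigl(F-f'(0)/(\omega-f(0))\bigr)$. It has no zeros, and $R(0)=1$. After multiplying $\phi$ by a constant we have $\phi=P^sR^{-2s}$, and the right side of \textbf{II} is $sz^{-2}P^sR^{2-2s}$. From $zR'=R-P$ we get
$$\left(z\frac{d}{dz}+a\right)R^{-a}=aPR^{-a-1}.$$
Suppose that $s\neq1/2,1$. Then $B$ is defined for all $m\geq0$, and $BA=J$. Taking $a=2s-1$ and $a=2s-2$ gives
$$R^{1-2s}=AP^{1-s}\phi,\hspace{1cm}sR^{2-2s}=BPR^{1-2s}=\bigl(J+B(P-1)A\bigr)P^{1-s}\phi .$$
This is \textbf{II}. Every Laurent coefficient of both sides of \textbf{II} is continuous in $s>0$, so the identity also holds for $s=1/2,1$.

In \textbf{III}, the powers of $P$ are multipliers that depend continuously on $f$. The operator $J$ is of trace class, and $A$ and $B$ are Hilbert--Schmidt. It remains to compute the trace. The matrix of $D[f]$ in the basis $\{e_m\}$ is triangular, with diagonal entries
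$$\frac{\Sch(f)(0)}{6}\bigl(sj_m+(1-s)j_{m+2}+j_{m+1}\bigr).$$
Since $j_m=(m+2s-1)j_m-(m+2s)j_{m+1}$, we have $\sum_{m\geq n}j_m=(n+2s-1)j_n$. So the sum of the brackets over $m\geq0$ is
\[
s^2(2s-1)-(s-1)^2(2s-1)+2s(s-1)=6s^2-6s+1.\qedhere
\]
\end{proof}

Let $f$ be univalent near $\ov\Del$. For $x\in\Del$, choose $\sigma\in\Aut(\Del)$ with $\sigma(0)=x$, and put
$$D_f(x)=\sigma'(0)^{-2}\,U_\sigma^{-1}D[f\circ\sigma]U_\sigma .$$
The diagonal operators commute with rotations, so $D_f(x)$ does not depend on the choice of $\sigma$. For a bounded function $\nu$ with compact support in $\Del$, define
$$\Theta_f(\nu)=\frac1\pi\iint\limits_\Del\nu(x)D_f(x)\,d^2x .$$
By Lemma \ref{algebra}, this is a trace class operator, and
\begin{align}\label{trace}
\Tr\Theta_f(\nu)=\frac{c_s}{6\pi}\iint\limits_\Del\nu\,\Sch(f)\,d^2x .
\end{align}

\section{The first derivative of the period matrix}

Let $\mu_0$ and $\mu_1$ be Beltrami coefficients with compact support in $\Del$, and let $\mu_t=(1-t)\mu_0+t\mu_1$ for $0\leq t\leq1$. We write $W_t,\Phi_t,f_t,g_t$ for the associated maps. Let $K^t$ be the kernel \eqref{eqK} of $\Gamma^{\mu_t}$, with a branch that is continuous in $t$. A dot denotes $d/dt$.

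By the Ahlfors--Bers theorem \cite{AB}, the maps $W_t$ and $\Phi_t$ depend smoothly on $t$, and $\pa\Phi_t$ is continuous in $t$ with values in $L^2_{\mathrm{loc}}$. The vector fields $u=\dot\Phi_t\circ\Phi_t^{-1}$ and $V=\dot W_t\circ W_t^{-1}$ are continuous. They satisfy, in the sense of distributions on $\Del$,
\begin{align}\label{nu}
\bar\pa u=\nu_t:=\left(\frac{\mu_1-\mu_0}{1-|\mu_t|^2}\,\frac{\pa\Phi_t}{\ov{\pa\Phi_t}}\right)\circ\Phi_t^{-1},\hspace{1cm}(\bar\pa V)\circ f_t=\nu_t\frac{f_t'}{\ov{f_t'}} .
\end{align}
Both $W_t$ and $\Phi_t$ are conformal on a fixed annulus around $S^1$. Hence $f_t$ is univalent near $\ov\Del$ and is smooth in $t$ there. By a change of variables,
$$\Theta_t:=\Theta_{f_t}(\nu_t)=\frac1\pi\iint\limits_\Del(\mu_1-\mu_0)(\pa\Phi_t)^2\,D_{f_t}(\Phi_t(z))\,d^2z ,$$
so $\Theta_t$ is continuous in trace norm.

\begin{lemma}\label{variation}
If $a$ and $b$ are finite linear combinations of the kernels $k_{s,\bar w}$ with $w\neq0$, then
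$$\frac{d}{dt}\langle K^ta,K^tb\rangle=-\bigl\langle(\Theta_t+\Theta_t^*)K^ta,K^tb\bigr\rangle .$$
\end{lemma}
\begin{proof}
We omit the index $t$. Fix $w\neq0$, and let $\omega=g(1/w)$ and
$$\phi=K(\cdot,w)=\left(\frac{f'\,g'(1/w)}{w^2(f-\omega)^2}\right)^s\in\Oc .$$
We have $\dot g=V\circ g$ and $\dot f=V\circ f-f'u$. Near $S^1$, where $u$ and $V\circ f$ are holomorphic, logarithmic differentiation gives
$$\dot\phi+L_u\phi=s\left(V'(f)+V'(\omega)-2\,\frac{V(f)-V(\omega)}{f-\omega}\right)\phi .$$
The field $V$ is holomorphic outside a compact subset of $\Omega$ and grows at most linearly. By \eqref{nu}, it differs from
$$\frac1\pi\iint\limits_\Del\frac{\nu(x)f'(x)^2}{\xi-f(x)}\,d^2x$$
by a polynomial of degree at most one in $\xi$. Such a polynomial contributes nothing to the bracket. Therefore, near $S^1$,
\begin{align}\label{var1}
\dot\phi+L_u\phi=-\frac s\pi\iint\limits_\Del\nu(x)\frac{f'(x)^2(f-\omega)^2}{(f-f(x))^2(\omega-f(x))^2}\,\phi\,d^2x .
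\end{align}
Let $\sigma(z)=(z+x)/(1+\bar xz)$ and $\tilde\nu(x)=\nu(x)\sigma'(0)^{-2}$. Apply Lemma \ref{algebra} \textbf{II} to $f\circ\sigma$ and $U_\sigma\phi$. Then \eqref{var1} becomes
\begin{align}\label{var2}
\dot\phi+L_u\phi=-\Theta\phi-\frac1\pi\iint\limits_\Del\tilde\nu\,U_\sigma^{-1}z^{-2}JU_\sigma\phi\,d^2x .
\end{align}

Next we decompose $u$. For any $c\in\C$, the vector field $cz^{-1}-\bar cz^3$ is tangent to $S^1$. Its push-forward by $\sigma$ is also tangent to $S^1$, and its only singularity in $\ov\Del$ is a simple pole at $x$ with residue $c\,\sigma'(0)^2$. Since $\bar\pa u=\nu$, the field
$$u_0=u-\frac1\pi\iint\limits_\Del\sigma_*\Bigl(\tilde\nu(x)z^{-1}-\ov{\tilde\nu(x)}z^3\Bigr)d^2x$$
is holomorphic near $\ov\Del$ and tangent to $S^1$. So it generates a subgroup of $\Aut(\Del)$, and $L_{u_0}$ is skew-symmetric on $\Oc$ by \textbf{H4}. We have $L_{\sigma_*v}=U_\sigma^{-1}L_vU_\sigma$. Substituting in \eqref{var2} and using Lemma \ref{algebra} \textbf{I}, we obtain
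$$\dot\phi=-\Theta\phi-L_{u_0}\phi-\frac1\pi\iint\limits_\Del U_\sigma^{-1}\bigl(\tilde\nu L_+^*-\ov{\tilde\nu}L_+\bigr)U_\sigma\phi\,d^2x .$$
Both sides are holomorphic on $\Del$, so the identity holds there. The last two terms are skew-symmetric operators on $\Oc$ that do not depend on $w$. The lemma follows.
\end{proof}

We write $T_s(\mu)=K_s^*K_s$ for the curve $\Gamma^\mu$.

\begin{proposition}\label{compact}
If $\mu$ has compact support in $\Del$, then the operator $K_s$ of $\Gamma^\mu$ is bounded and invertible, $T_s(\mu)-\Id$ is of trace class, and
\begin{align}\label{mumford}
\det T_s(\mu)=\bigl(\det T_1(\mu)\bigr)^{c_s}.
\end{align}
Along the segment $\mu_t$ we have
\begin{gather}
\Vert(K^1)^{\pm1}\Vert\leq\Vert(K^0)^{\pm1}\Vert\exp\int_0^1\Vert\Theta_t\Vert\,dt,\label{gronwall}\\
\frac{d}{dt}T_s(\mu_t)=-(K^t)^*(\Theta_t+\Theta_t^*)K^t\quad\text{in trace norm},\label{dT}\\
\frac{d}{dt}\log\det T_s(\mu_t)=-\frac{c_s}{3\pi}\re\iint\limits_\Del\nu_t\,\Sch(f_t)\,d^2z.\label{dlog}
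\end{gather}
\end{proposition}
\begin{proof}
Let $I=\int_0^1\Vert\Theta_t\Vert dt$. Lemma \ref{variation} and Gronwall's inequality give
$$e^{-I}\Vert K^0a\Vert_s\leq\Vert K^ta\Vert_s\leq e^{I}\Vert K^0a\Vert_s$$
on a dense subspace. Taking $\mu_0=0$ shows that $K_s$ is bounded and bounded below for every compactly supported $\mu$. Its range is closed and contains $(f')^s(1-\eta f)^{-2s}$ for all small $\eta$. Hence it contains $(f')^sf^m$ for all $m\geq0$. Since $f$ is univalent near $\ov\Del$, these functions span a dense subspace by Runge's theorem. So $K_s$ is invertible, and \eqref{gronwall} follows.

The operators $K^t$ and $(K^t)^*$ are uniformly bounded, and they are continuous in $t$ on reproducing kernels. So they are strongly continuous, and the right side of \eqref{dT} is continuous in trace norm. Integrating Lemma \ref{variation} gives \eqref{dT}. With $\mu_0=0$ it also shows that $T_s(\mu)-\Id$ is of trace class. The derivative of $\log\det T_s$ is $\Tr(T_s^{-1}\dot T_s)=-2\re\Tr\Theta_t$, so \eqref{trace} gives \eqref{dlog}. Since $c_1=1$, integrating \eqref{dlog} from $\mu_0=0$ gives \eqref{mumford}.
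\end{proof}

\section{The trace norm of $\Theta_f(\nu)$}

The purpose of this section is to prove the following estimate.

\begin{proposition}\label{key}
Let $f$ be univalent near $\ov\Del$, and suppose that
\begin{align}\label{hypM}
\bigl\Vert(\log P[f\circ\sigma])'\bigr\Vert_1\leq M\hspace{1cm}\text{for all }\sigma\in\Aut(\Del).
\end{align}
Then for every bounded $\nu$ with compact support in $\Del$,
$$\Vert\Theta_f(\nu)\Vert_\tr\leq C(s,M)\,\Vert q_f\Vert_\lambda\Vert\nu\Vert_\lambda .$$
\end{proposition}

Throughout the section $f$ satisfies these hypotheses, and the constants in $\lesssim$ depend only on $s$, $M$ and the exponents displayed. Fix $1/2<\tau'<\tau<1$, with $\tau<s$ in case $s>1/2$. Write $Q=\Sch(f)$ and
$$\beta[f]=\Vert Q\Vert_{\tau'+2}+\Vert(1-z)Q\Vert_{s/2+2}.$$

\subsection{Estimates at one point}

\begin{lemma}\label{ode}
For $p\in\R$ and $0<t'<t$,
\begin{align*}
\Vert P^p-1\Vert_t&\lesssim\Vert Q\Vert_{t'+2},\\
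\Vert(1-z)(P^p-1)\Vert_t&\lesssim\Vert(1-z)Q\Vert_{t'+2}+\Vert Q\Vert_3 .
\end{align*}
In particular, $\Vert P^p-1\Vert_\tau\lesssim\beta[f]$ and $\Vert(1-z)(P^s-1)\Vert_s\lesssim\beta[f]$.
\end{lemma}
\begin{proof}
Let $\vep=(t-t')/2$. By Lemma \ref{exp}, every power of $P$ has norm $\lesssim1$ in $H_\vep$. Let $E=P^{-1/2}$. The function $zE$ is a constant multiple of $(F')^{-1/2}$, and $\Sch(F)=Q$. Hence $(zE)''=-\frac12QzE$, that is,
$$(z^2E')'=-\tfrac12z^2QE .$$
By \textbf{H1} and \textbf{H2}, $\Vert E'\Vert_{t-\vep+1}\lesssim\Vert Q\Vert_{t'+2}$. The first estimate now follows from $(P^p)'=-2pP^{p+1/2}E'$.

For the second, we have
$$\bigl((1-z)z^2E'\bigr)'=-\tfrac12z^2(1-z)QE-z^2E'.$$
By the first estimate, $\Vert E'\Vert_{t-\vep+2}\asymp\Vert E-1\Vert_{t-\vep+1}\lesssim\Vert Q\Vert_3$. Therefore
$$\Vert(1-z)E'\Vert_{t-\vep+1}\lesssim\Vert(1-z)Q\Vert_{t'+2}+\Vert Q\Vert_3 .$$
We conclude from $\Vert P^p-1\Vert_{t+1}\lesssim\Vert Q\Vert_3$ and
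\[
\bigl((1-z)(P^p-1)\bigr)'=-2pP^{p+1/2}(1-z)E'-(P^p-1).\qedhere
\]
\end{proof}

For $s\leq1/2$, let $\ell(\phi)=\sum_mj_m\phi_m$. This is a bounded functional on $H_s$. We write $\psi\otimes\ell$ for the operator $\phi\mapsto\ell(\phi)\psi$.

\begin{lemma}\label{point}
\begin{itemize}
\item[\textbf{I.}] If $s>1/2$, then $\Vert D[f]\Vert_\tr\lesssim\beta[f]$.
\item[\textbf{II.}] If $s\leq1/2$, then $\Vert D[f]-(P^s-1)\otimes\ell\Vert_\tr\lesssim\beta[f]$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose $0<\vep<s$ with $\tau+2\vep<1$. We factor the second and third terms of \eqref{eqD} as
\begin{gather*}
H_s\xrightarrow{P^{1-s}-1}H_{s+\tau}\xrightarrow{\ J\ }H_{s-\vep}\xrightarrow{P^s}H_s,\\
H_s\xrightarrow{P^{1-s}}H_{s+\vep}\xrightarrow{\ A\ }H_{s+\vep}\xrightarrow{P-1}z^2H_{s+\vep+\tau}\xrightarrow{\ B\ }H_{s-\vep}\xrightarrow{P^s}H_s .
\end{gather*}
By \textbf{H1} and Lemmas \ref{exp} and \ref{ode}, the arrows $P^{1-s}-1$ and $P-1$ have norm $\lesssim\beta[f]$, and the other multiplications have norm $\lesssim1$. By \textbf{H2}, the singular values of the arrows $J$, $A$, $B$ are respectively
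$$O(m^{-2+\tau+\vep}),\hspace{1cm}O(m^{-1}),\hspace{1cm}O(m^{-1+\tau+2\vep}).$$
The $(2m-1)$-st singular value of a product is at most the product of the $m$-th singular values of its two factors. So both terms have trace norm $\lesssim\beta[f]$, for every $s>0$. If $s>1/2$, the first term of \eqref{eqD} is treated in the same way, through
$$H_s\xrightarrow{\ J\ }H_{s-\tau}\xrightarrow{P^s-1}H_s .$$
This proves \textbf{I}.

Let $s\leq1/2$. Put $G=z^{-2}(1-z)(P^s-1)$ and $p_m=(z^m-z^2)/(1-z)$. Then
$$z^{-2}(P^s-1)J\phi-\ell(\phi)(P^s-1)=\sum_{m=0}^\infty j_m\phi_m\,p_mG .$$
The polynomial $p_m$ satisfies $\Vert p_m\Vert_\infty+\Vert p_m'\Vert_1\lesssim m+1$. By \eqref{mult} and Lemma \ref{ode}, $\Vert p_mG\Vert_s\lesssim(m+1)\beta[f]$. The functional $\phi\mapsto\phi_m$ has norm $\lesssim(m+1)^{s-1/2}$. So the operator on the right has trace norm
$$\lesssim\beta[f]\sum_m|j_m|(m+1)^{s+1/2}.$$
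The series converges for $s<1/2$. For $s=1/2$ it is finite, because $j_m=0$ for $m\geq2$.
\end{proof}

\subsection{Integration over the base point}

We move to the upper half-plane $\HH$ by a fixed M\"obius map, and keep the names $f$, $q_f$, $\nu$, $\lambda$. For $x\in\HH$ we write $y=\im x$, so that $d\lambda=d^2x/(4\pi y^2)$. Let
$$\sigma_x(z)=\frac{x-\bar xz}{1-z},\hspace{1cm}U_x\phi=(2y)^s(1-z)^{-2s}\,\phi\circ\sigma_x .$$
Then $\sigma_x$ maps $\Del$ onto $\HH$, with $\sigma_x(0)=x$ and $\sigma_x(1)=\infty$. The operator $U_x$ is unitary from $H_s(\HH)$ onto $H_s$, where $H_s(\HH)$ has the reproducing kernel $\tilde k_w(\xi)=\bigl(i/(\xi-\bar w)\bigr)^{2s}$. The operator $\Theta_f(\nu)$ is unitarily equivalent to
\begin{align}\label{thetaH}
\int_\HH\hat\nu(x)\,U_x^{-1}D[f\circ\sigma_x]U_x\,d\lambda(x),\hspace{1cm}\text{where }|\hat\nu|=|\nu|.
\end{align}
Write $\beta(x)=\beta[f\circ\sigma_x]$ and $P_x=P[f\circ\sigma_x]$.

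\begin{lemma}\label{L2}
We have $\Vert\beta\Vert_\lambda\lesssim\Vert q_f\Vert_\lambda$. Moreover, $\beta(x)\asymp\beta(x')$ when $x$ and $x'$ are at bounded hyperbolic distance.
\end{lemma}
\begin{proof}
By \textbf{H3},
$$\beta(x)^2\asymp\int_\HH q_f(\xi)^2\Bigl((1-|z|^2)^{2\tau'}+|1-z|^2(1-|z|^2)^s\Bigr)d\lambda(\xi),$$
where $z=\sigma_x^{-1}(\xi)$, so that
$$1-|z|^2=\frac{4y\im\xi}{|\xi-\bar x|^2},\hspace{1cm}1-z=\frac{2iy}{\xi-\bar x}.$$
The weight in the bracket changes by a bounded factor when $x$ moves a bounded hyperbolic distance. By affine invariance, its integral against $d\lambda(x)$ does not depend on $\xi$. For $\xi=i$ that integral is comparable to
\[
\iint\limits_\HH\left(\frac{y^{2\tau'-2}}{|x+i|^{4\tau'}}+\frac{y^s}{|x+i|^{2s+2}}\right)d^2x<\infty.\qedhere
\]
\end{proof}

For $s>1/2$, Proposition \ref{key} follows from \eqref{thetaH}, Lemmas \ref{point} and \ref{L2}, and the Cauchy--Schwarz inequality. For $s\leq1/2$, the same argument leaves the operator
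\begin{align}\label{eqY}
Y=\int_\HH\hat\nu(x)(2y)^s\,\chi_x\otimes\ell_x\,d\lambda(x),
\end{align}
where $\ell_x=\ell\circ U_x$ and $\chi_x=(2y)^{-s}U_x^{-1}(P_x^s-1)$.

\subsection{The rank one term for $s\leq1/2$}

To estimate $Y$ we use that the functionals $\ell_x$ are almost orthogonal, and that the increments of $\chi_x$ are controlled by $\beta$.

\begin{lemma}\label{bessel}
For $\phi\in H_s(\HH)$, we have $\int_\HH|\ell_x(\phi)|^2d\lambda(x)\lesssim\Vert\phi\Vert^2$.
\end{lemma}
\begin{proof}
By the definition of $j_m$, we have $\ell\bigl((1-cz)^{-2s}\bigr)=s(1-c)^{2-2s}$ for $|c|<1$. Also $U_x\tilde k_w=(2y)^s\tilde k_w(x)(1-cz)^{-2s}$, with $1-c=2iy/(x-\bar w)$. Hence
$$\ell_x(\tilde k_w)=s(2y)^{2-s}\left(\frac{i}{x-\bar w}\right)^2 .$$
For $a>0$, the function $(i/\xi)^a$ is a positive constant times $\int_0^\infty t^{a-1}e^{it\xi}dt$. So a finite linear combination of kernels has the form $\phi(\xi)=\int_0^\infty\hat\phi(t)e^{it\xi}dt$, with
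$$\Vert\phi\Vert^2=C_1\int_0^\infty|\hat\phi|^2t^{1-2s}dt,\hspace{1cm}\ell_x(\phi)=C_2\,y^{2-s}\int_0^\infty t^{2-2s}\hat\phi(t)e^{itx}dt ,$$
where $C_1,C_2>0$ depend only on $s$. By Plancherel's theorem, $\int|\ell_x(\phi)|^2d\lambda$ is a constant times
$$\int_0^\infty\!\!\int_0^\infty y^{2-2s}e^{-2ty}\,t^{4-4s}|\hat\phi(t)|^2\,dy\,dt,$$
which is a constant times $\Vert\phi\Vert^2$. Fatou's lemma extends the inequality to all $\phi$.
\end{proof}

\begin{lemma}\label{increment}
We have $\Vert\chi_x\Vert\lesssim y^{-s}$. If $x$ and $x'$ are at bounded hyperbolic distance, then $\Vert\chi_x-\chi_{x'}\Vert\lesssim y^{-s}\beta(x)$.
\end{lemma}
\begin{proof}
The first statement follows from Lemma \ref{exp}. By M\"obius invariance,
$$\chi_x(\xi)=\tilde k_x(\xi)\bigl(\mathcal P(\xi,x)^s-1\bigr),\hspace{1cm}\mathcal P(\xi,x)=\frac{f'(\xi)f'(x)(\xi-x)^2}{(f(\xi)-f(x))^2}.$$
The first factor is antiholomorphic in $x$, and the second is holomorphic. Let $F=z^{-1}+b_0+\cdots$ be the function attached to $f\circ\sigma_x$ in Section 4. Differentiating $\log\mathcal P(\sigma_x(z),\sigma_x(\eta))$ at $\eta=0$ gives $2iy\,\pa_x\log\mathcal P=2(F-z^{-1}-b_0)$ at $\xi=\sigma_x(z)$. Therefore
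\begin{align*}
iy\,(2y)^sU_x(\pa_{\bar x}\chi_x)&=s(1-z)(P_x^s-1),\\
iy\,(2y)^sU_x(\pa_x\chi_x)&=sP_x^s\,(F-z^{-1}-b_0).
\end{align*}
The first right side has norm $\lesssim\beta(x)$ by Lemma \ref{ode}. The function $F-z^{-1}-b_0$ vanishes at $0$ and has derivative $(1-P_x)/z^2$. So its norm in $H_{s/2}$ is $\lesssim\Vert P_x-1\Vert_{1+s/2}\lesssim\beta(x)$. By \textbf{H1} and Lemma \ref{exp}, the second right side also has norm $\lesssim\beta(x)$. Now integrate along the segment from $x$ to $x'$ and use Lemma \ref{L2}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{key}]
We use the dyadic summation by parts familiar from paraproducts. For a dyadic interval $I\subset\R$ with parent $I^+$, let
$$\mathcal B_I=I\times(0,|I|],\hspace{1cm}\mathcal W_I=I\times(|I|/2,|I|].$$
Let $x_I$ be the center of $\mathcal W_I$, and put $\beta_I=\beta(x_I)$ and $\delta_I=\chi_{x_I}-\chi_{x_{I^+}}$. By Lemmas \ref{L2} and \ref{increment}, $\sum_I\beta_I^2\lesssim\Vert q_f\Vert_\lambda^2$, and for $x\in\mathcal W_I$,
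$$\Vert\chi_x-\chi_{x_I}\Vert+\Vert\delta_I\Vert\lesssim|I|^{-s}\beta_I,\hspace{1cm}\chi_x=(\chi_x-\chi_{x_I})+\sum_{I'\supseteq I}\delta_{I'} .$$
Insert this decomposition in \eqref{eqY}. The terms $\chi_x-\chi_{x_I}$ contribute an operator of trace norm
$$\lesssim\sum_I\beta_I\int_{\mathcal W_I}|\nu|\,d\lambda\lesssim\Vert q_f\Vert_\lambda\Vert\nu\Vert_\lambda .$$
The remaining terms contribute
$$\sum_I\delta_I\otimes\int_{\mathcal B_I}\hat\nu(x)(2y)^s\ell_x\,d\lambda(x).$$
By Lemma \ref{bessel} and the Cauchy--Schwarz inequality, the functional in the $I$-th term has norm $\lesssim(\int_{\mathcal B_I}|\nu|^2y^{2s}d\lambda)^{1/2}$. So the trace norm of the sum is
$$\lesssim\sum_I\beta_I\left(\int_{\mathcal B_I}|\nu|^2\frac{y^{2s}}{|I|^{2s}}d\lambda\right)^{1/2}
\lesssim\Vert q_f\Vert_\lambda\Biggl(\int_\HH|\nu(x)|^2\sum_{I:\,x\in\mathcal B_I}\frac{y^{2s}}{|I|^{2s}}\,d\lambda(x)\Biggr)^{1/2}.$$
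Since $s>0$, the inner sum is at most $(1-4^{-s})^{-1}$. This proves the proposition.
\end{proof}

\section{The universal index theorem on $T_0(1)$}

We first show that the quantities in Proposition \ref{key} are controlled by the Liouville action.

\begin{lemma}\label{uniform}
Let $\mu$ have compact support, let $\Vert\mu\Vert_\infty\leq\kappa<1$, and let $S=S(\Gamma^\mu)$. Then $\Vert q_f\Vert_\lambda^2\leq3S/\pi$, and \eqref{hypM} holds with $M^2=S/\pi+C(\kappa)$.
\end{lemma}
\begin{proof}
By \textbf{G2}, $\Tr(\Id-N_1)\leq-\log\det N_1=S/12\pi$. So Proposition \ref{converse} gives the first inequality.

Let $F$ and $P$ be attached to $f\circ\sigma$. The function $\tilde g(z)=F(1/z)$ maps $\Del^*$ onto the exterior of a M\"obius image of $\Gamma^\mu$, and $\tilde g'(z)=P(1/z)$. The interior of this curve is a quasidisc with constant depending only on $\kappa$. It has capacity $1$, so it contains a disc of some radius $r(\kappa)>0$. Choose the interior map $\tilde f$ to send $0$ to the center of that disc. Then $|\tilde f'(0)|\geq r(\kappa)$ by the Schwarz lemma. By \textbf{T3} and \eqref{eqS},
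\[
S\geq\pi\Vert(\log P)'\Vert_1^2+4\pi\log r(\kappa).\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}[Universal index theorem on $T_0(1)$]\label{main}
Let $\Gamma$ be a Jordan curve.
\begin{itemize}
\item[\textbf{I.}] If $\Gamma$ is a Weil--Petersson curve, then for every real $s>0$ the operator $K_s$ is bounded and invertible, $N_s-\Id$ is of trace class, and
$$\det N_s=\exp\left(-\frac{6s^2-6s+1}{12\pi}S(\Gamma)\right)=(\det N_1)^{6s^2-6s+1}.$$
\item[\textbf{II.}] If, for some real $s\geq1$, the operator $K_s$ is bounded and $N_s-\Id$ is of trace class, then $\Gamma$ is a Weil--Petersson curve.
\end{itemize}
\end{theorem}
\begin{proof}
Part \textbf{II} follows from Proposition \ref{converse} and \textbf{T2}.

For \textbf{I}, by Lemma \ref{sharp} we may assume that $\Gamma=\Gamma^\mu$ with $\Vert\mu\Vert_\sharp<\infty$. Let $\mathcal C$ be the convex set of compactly supported coefficients $\mu'$ with $|\mu'|\leq|\mu|$. The constants $C$ below depend only on $s$ and $\mu$. For a segment $\mu_t$ in $\mathcal C$, \eqref{nu} and Lemma \ref{sharp} give
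$$\Vert\nu_t\Vert_\lambda\leq C\Vert\mu_1-\mu_0\Vert_\sharp .$$
Let $S_t=S(\Gamma^{\mu_t})$. By \textbf{G2}, \eqref{dlog} in weight one, and Lemma \ref{uniform},
$$|\dot S_t|\leq4\pi\Vert\nu_t\Vert_\lambda\Vert q_{f_t}\Vert_\lambda\leq C\sqrt{S_t}.$$
Starting from $\mu_0=0$, we see that $S$ is bounded on $\mathcal C$. Lemma \ref{uniform} and Proposition \ref{key} then give $\Vert\Theta_t\Vert_\tr\leq C\Vert\mu_1-\mu_0\Vert_\sharp$ on every segment in $\mathcal C$. By \eqref{gronwall}, the operators $K_s^{\pm1}$ are uniformly bounded on $\mathcal C$. By \eqref{dT},
\begin{align}\label{lip}
\Vert T_s(\mu_1)-T_s(\mu_0)\Vert_\tr\leq C\Vert\mu_1-\mu_0\Vert_\sharp,\hspace{1cm}\mu_0,\mu_1\in\mathcal C .
\end{align}

For $r<1$, let $\mu^{(r)}$ equal $\mu$ on $|z|\leq r$ and $0$ elsewhere. Denote the corresponding objects by $f_r,g_r,h_r,\Omega_r,K^{(r)}$. By dominated convergence, $\Vert\mu-\mu^{(r)}\Vert_\sharp\to0$ as $r\to1$. So by \eqref{lip}, $T_s(\mu^{(r)})-\Id$ converges in trace norm.

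We now identify the limit. The normalized quasiconformal maps converge uniformly on the sphere. Hence, with suitable branches, $K^{(r)}(z,w)\to K_s(z,w)$ locally uniformly. Fix $w\in\Del$. Then
$$\frac1s\,\pa_z\log K^{(r)}(z,w)=\frac{f_r''}{f_r'}+\frac{2h_r(w)f_r'}{1-h_r(w)f_r}.$$
The first term is bounded in $H_1$ by \eqref{eqS}, because $S$ is bounded and $f_r'(0)/g_r'(\infty)$ has a nonzero limit. The second is bounded in $H_1$, because the domains $\Omega_r$ are uniformly bounded and stay away from $1/h_r(w)$. By Lemma \ref{exp}, $K^{(r)}(\cdot,w)$ is bounded in $H_{s/2}$, which embeds compactly in $H_s$. So $K^{(r)}(\cdot,w)\to K_s(\cdot,w)$ in $H_s$.

Together with the uniform bounds, this shows that $K_s$ is bounded and bounded below, and that $K^{(r)}\to K_s$ strongly. Thus $K_s^*K_s-\Id$ is the limit of $T_s(\mu^{(r)})-\Id$ in trace norm. The same holds in weight one, so \eqref{mumford} gives
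$$\det K_s^*K_s=(\det K_1^*K_1)^{c_s}.$$

Finally, the curve $1/\Gamma$ is Weil--Petersson by \textbf{T3}. So the transpose of $K_s$ is also bounded below, and $K_s$ is invertible. Hence $N_s=K_sK_s^*$ is unitarily equivalent to $K_s^*K_s$, and \textbf{G2} completes the proof.
\end{proof}

The theorem has an interpretation in terms of a Coulomb gas. Let $r_\Omega$ be the conformal radius, $r_\Omega(f(z))=(1-|z|^2)|f'(z)|$. For $s>1/2$, define
$$Z_{s,n}(\Omega)=\int_{\Omega^n}\prod_{i<j}|\xi_i-\xi_j|^2\prod_{i=1}^nr_\Omega(\xi_i)^{2s-2}\,d^2\xi_i .$$

\begin{corollary}\label{gas}
If $\Gamma$ is a Weil--Petersson curve and $s>1/2$, then
$$\lim_{n\to\infty}\frac{Z_{s,n}(\Omega)}{|g'(\infty)|^{n(n+2s-1)}Z_{s,n}(\Del)}=\exp\left(-\frac{6s^2-6s+1}{12\pi}S(\Gamma)\right).$$
If $s$ is a positive integer and $\Gamma$ is any other Jordan curve, the limit is $0$.
\end{corollary}
\begin{proof}
Expanding \eqref{eqK} in $w$ gives $K_se_m=(f')^s\pi_m(f)$, where $\pi_m$ is a polynomial of degree $m$. Its leading coefficient has modulus $\sqrt{(2s)_m/m!}\,|g'(\infty)|^{-m-s}$. By \textbf{H3},
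$$\langle K_se_l,K_se_m\rangle=\frac{2s-1}{\pi}\iint\limits_\Omega\pi_l\,\ov{\pi_m}\,r_\Omega^{2s-2}\,d^2\xi .$$
By Andr\'eief's identity, the quotient in the corollary is the $n$-th leading principal minor of $T=K_s^*K_s$. These minors converge to $\det T$ when $T-\Id$ is of trace class.

In the second case, $0\leq T\leq\Id$ by Theorem \ref{conj} below. Theorem \ref{main} \textbf{II}, applied to $1/\Gamma$, gives $\sum_m(1-\langle Te_m,e_m\rangle)=\infty$. So the minors tend to $0$ by Hadamard's inequality.
\end{proof}

\begin{remark}
For $s=1$ the corollary is due to Johansson and Viklund \cite{JV}. For $s=1/2$, the inner product above becomes $\frac1{2\pi}\int_\Gamma\pi_l\ov{\pi_m}|d\xi|$, and the same proof recovers the limit found by Johansson \cite{J}.
\end{remark}

\appendix
\section{The norm of the Bers operator}

The appendix of \cite{Teo} conjectures that $\Vert K_n\Vert\leq1$ for integers $n\geq2$, and proves the corresponding inequality on the diagonal of the kernel of $K_nK_n^*$. The conjecture follows from the tensor product argument that underlies Schur's product theorem.

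\begin{theorem}\label{conj}
Let $\Gamma$ be a Jordan curve. If $K_s$ and $K_t$ are bounded, then so is $K_{s+t}$, and $\Vert K_{s+t}\Vert\leq\Vert K_s\Vert\Vert K_t\Vert$. In particular, $\Vert K_n\Vert\leq1$ for every integer $n\geq1$.
\end{theorem}
\begin{proof}
Use the same branch of $\log K_1(z,w)$ in all weights. With the isometry $\iota$ of \textbf{H1},
$$\iota^*(K_s\otimes K_t)\,\iota\,k_{s+t,\bar w}=K_s(\cdot,w)K_t(\cdot,w)=K_{s+t}(\cdot,w).$$
So $K_{s+t}=\iota^*(K_s\otimes K_t)\iota$. The last statement follows from \textbf{G1} by induction.
\end{proof}

For Weil--Petersson curves the norm of $K_n$ equals $1$, since $N_n-\Id$ is compact. In contrast with the index theorem, the bound does not extend to all real weights $s\geq1$.

\begin{theorem}
There is a constant $c>0$ such that for every $1<s<5/4$, some smooth Jordan curve has $\Vert K_s\Vert\geq c/(s-1)$.
\end{theorem}
\begin{proof}
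Let $a_1,\dots,a_{n^2}$ be the points of $\Z[i]$ with both coordinates in $[1,n]$, and let $b_j=a_j+1/2$. The closed discs of radius $\rho=1/5$ about these points are disjoint and avoid $0$. Consider smooth Jordan curves for which $\Omega$ contains $0$ and the discs about the $a_j$, while $\Omega^*$ contains the discs about the $b_l$.

For $\phi\in H_s$, let $\tilde\phi=(\phi\circ f^{-1})((f^{-1})')^s$. The conformal radius increases with the domain, and $s\geq1$. So \textbf{H3} and the mean value inequality on each disc give
$$\Vert\phi\Vert_s^2=\frac{2s-1}{\pi}\iint\limits_\Omega|\tilde\phi|^2r_\Omega^{2s-2}d^2\xi\geq\sum_j\rho^{2s}|\tilde\phi(a_j)|^2 .$$
The same holds on $\Omega^*$ at the points $b_l$. Compose $K_s$ on the left with the first of these contractive evaluation maps, and on the right with the transpose of the second. After multiplying rows and columns by numbers of modulus one, we find that $\Vert K_s\Vert$ is at least the norm of the matrix
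$$X_{jl}=\rho^{2s}|b_l|^{-2s}\exp\bigl(-2s\Lambda(a_j,b_l)\bigr).$$
Here $\Lambda(\xi,\omega)$ is the continuous branch of $\log(1-\xi/\omega)$ on $\Omega\times\Omega^*$ that vanishes at $\omega=\infty$. Thus $|X_{jl}|=\rho^{2s}|a_j-b_l|^{-2s}$, but the argument of $X_{jl}$ depends on the curve.

Fix $j$ and $l$. Choose a smooth Jordan domain that contains the discs about $a_j$ and $b_l$, and whose closure avoids $0$ and all other discs. Apply to $\Gamma$ a Dehn twist in a thin inner collar of its boundary. The twist fixes all the discs, and it is joined to the identity by an isotopy supported in that domain. During the isotopy, $b_l-a_j$ winds once around $0$. Every other difference $b_{l'}-a_{j'}$, and every $b_{l'}$, has winding number zero. So $\Lambda(a_j,b_l)$ changes by $\pm2\pi i$, and the other values of $\Lambda$ are unchanged.

We can therefore multiply the entries of $X$, independently, by arbitrary powers of $e^{4\pi is}$. For $1<s<5/4$ this number has order at least three, possibly infinite. So there is a curve with $\re X_{jl}\geq|X_{jl}|/2$ for all $j,l$. Testing $X$ on a constant vector gives
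$$\Vert K_s\Vert\geq\frac{\rho^{2s}}{2n^2}\sum_{j,l}|a_j-b_l|^{-2s}.$$
As $n\to\infty$, the right side tends to $\frac12\rho^{2s}\sum_{a\in\Z[i]}|a-\frac12|^{-2s}$. This is at least $2c/(s-1)$ for an absolute constant $c>0$.
\end{proof}

We do not know for which non-integer $s$, if any, the bound $\Vert K_s\Vert\leq1$ holds for all curves.

\end{document}
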